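\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{tikz}

\DeclareMathOperator{\HG}{HG}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{On the hat guessing number of outerplanar and layered planar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bradshaw proved that outerplanar graphs have hat guessing number less than $2^{125000}$, and he gave a tower-type bound for the larger class of layered planar graphs. We give short, self-contained proofs of both theorems, with the bounds $28$ and $14^{1140}$. The main new step is to split a layered planar graph into two parts, each the union of a forest and a graph of maximum degree at most six.
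\end{abstract}
\maketitle

\section{Introduction}
In the \emph{hat guessing game}, the vertices of a finite graph $G$ are players who cooperate against an adversary. The adversary gives every player a hat in one of $q$ colors. Each player looks at the hats of its neighbors and guesses its own color, following a deterministic strategy that the adversary knows in advance. The adversary wins if every guess is wrong. The \emph{hat guessing number} $\HG(G)$ is the largest $q$ for which the players can prevent this. The game goes back to Winkler \cite{Winkler} and to Butler, Hajiaghayi, Kleinberg, and Leighton \cite{Butler}.

As in \cite{Bosek,KMS}, we allow several guesses. Let $g$ assign a positive integer to each vertex. A \emph{strategy} in the game $(G,g,q)$ specifies, for each vertex $v$ and each coloring of $N(v)$ from $\{1,\dots,q\}$, a set of at most $g(v)$ guesses for $v$. A coloring of $G$, not necessarily proper, \emph{defeats} the strategy if no vertex has its color among its guesses. The adversary \emph{wins} $(G,g,q)$ if every strategy is defeated by some coloring. We write $\HG_s(G)$ for the largest $q$ such that the adversary does not win when $g$ is the constant $s$; thus $\HG=\HG_1$. A win for the adversary persists if we add colors, take away guesses, or pass to a subgraph.

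The following question (see \cite{Bosek,Bradshaw}) is, to our knowledge, still open.
\begin{question}
\label{ques:planar}
Do planar graphs have bounded hat guessing number?
\end{question}
Latyshev and Kokhas \cite{LK} found a planar graph with $\HG(G)\geq 22$. In the other direction, Bradshaw \cite{Bradshaw} proved two theorems. The first is that $\HG(G)<2^{125000}$ for outerplanar graphs. The second is that $\log_2\log_2\log_2\log_2\log_2\HG(G)<149$ for \emph{layered planar graphs}, which are built from nested $2$-connected outerplanar graphs (Definition \ref{def:layered}). Knierim, Martinsson, and Steiner \cite{KMS} then gave a much simpler proof of the first theorem, with the bound $40$, as part of their work on graphs of bounded \emph{strong degeneracy}. Their results do not cover the second theorem, because the graphs $K_{2,n}$ are layered planar and have unbounded strong degeneracy. We know of no earlier proof of the second theorem other than Bradshaw's.

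We prove both theorems in the following stronger forms.
\begin{theorem}
\label{thm:OP}
Every outerplanar graph $G$ satisfies $\HG(G)\leq 28$.
\end{theorem}
\begin{theorem}
\label{thm:layered}
Every layered planar graph $G$ satisfies $\HG_s(G)<(14s)^{1140}$ for all $s\geq 1$.
\end{theorem}
Outerplanar graphs are layered planar, and $14^{1140}<2^{4560}$. Hence Theorem \ref{thm:layered} alone implies both of Bradshaw's theorems. It also implies his versions of them for $s$ guesses.

Both proofs start from a vertex deletion lemma of Knierim, Martinsson, and Steiner, which we reprove in one paragraph. To apply it to outerplanar graphs, they prove a structural lemma on adjacent vertices of low degree and then distinguish cases by degree. We work instead in one universal family of outerplanar graphs, where all deletions look alike. This removes both steps and leaves the single inequality $5+14+9<29$.

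The larger saving is in Theorem \ref{thm:layered}. The proof in \cite{Bradshaw} passes through a hypergraph density theorem of Erd\H{o}s, a theorem on tree-like partitions, decompositions of petunias and of outerplanar graphs, and a partition into five classes. We use none of these. We sort the vertices into two classes, according to whether they have at least two neighbors in the next layer. Each class induces the union of a forest and a graph of bounded degree, and such a graph can be dismantled one leaf at a time. The two classes are then combined by the partition argument of Bosek et al.~\cite{Bosek}, which is also used in \cite{Bradshaw}. We assume no results about hat guessing.

Section \ref{sec:tools} contains our two tools. We prove Theorem \ref{thm:OP} in Section \ref{sec:OP}, using only the first tool, and Theorem \ref{thm:layered} in Section \ref{sec:layered}.

\section{Vertex deletion, forests, and bounded degree}
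\label{sec:tools}
The first tool trades a vertex for extra guesses at its neighbors. Apart from the rounding, it is \cite[Proposition 2.1]{KMS}.

\begin{lemma}
\label{lem:delete}
Let $v\in V(G)$, and let $(G,g,q)$ and $(G-v,g',q)$ be games such that $g'(u)=g(u)$ for every vertex $u$ of $G-v$ outside $N(v)$. Suppose that
\begin{equation}
\label{eq:delete}
g(v)+\sum_{u\in N(v)}\left\lfloor \frac{q\,g(u)}{g'(u)+1}\right\rfloor<q.
\end{equation}
If the adversary wins $(G-v,g',q)$, then the adversary wins $(G,g,q)$.
\end{lemma}
\begin{proof}
Fix a strategy on $G$, and put $t_u=q\,g(u)/(g'(u)+1)$ for $u\in N(v)$. We define a strategy on $G-v$. Each $u\in N(v)$ runs through the $q$ possible colors of $v$ and names every color that it would have guessed in more than $t_u$ of these cases. The $q$ cases produce at most $q\,g(u)$ guesses in total, so $u$ names fewer than $g'(u)+1$ colors. All other vertices play as before. Color $G-v$ so as to defeat this strategy. In the original strategy, each $u\in N(v)$ is now correct for at most $\lfloor t_u\rfloor$ colors of $v$, the vertex $v$ is correct for at most $g(v)$ colors, and all other vertices are wrong. By (\ref{eq:delete}), some color for $v$ makes everyone wrong.
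\end{proof}

The second tool is needed only for layered planar graphs. The idea of letting the number of guesses grow geometrically as the degree drops is taken from the proof of \cite[Theorem 1.2]{KMS}. In the language of that paper, the leaf count below shows that $G$ has bounded strong degeneracy.

\begin{lemma}
\label{lem:forest}
If $G$ is the union of a forest and a graph of maximum degree at most $6$, then $\HG_s(G)<(14s)^{15}$ for all $s\geq 1$.
\end{lemma}
\begin{proof}
After adding edges, we may assume that $G=T\cup H$, where $T$ is a spanning tree and $H$ has maximum degree at most $6$. Put
\[K=7(s+1),\qquad q=sK^{14}\leq(14s)^{15},\qquad g_G(u)=sK^{\max\{0,\,13-\deg_G u\}}\geq s.\]
We show by induction on $|V(G)|$ that the adversary wins $(G,g_G,q)$. This is clear for a single vertex, which has $sK^{13}<q$ guesses.

Suppose that $|V(G)|\geq 2$, and let $X$ be the set of vertices of degree at least $14$ in $G$. These vertices have degree at least $8$ in $T$, so the number of leaves of $T$ is
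\[2+\sum_{u\in V(T)}\max\{0,\deg_T u-2\}>6|X|.\]
At most $6|X|$ vertices have an $H$-neighbor in $X$, so some leaf $v$ of $T$ has none.

The induction hypothesis applies to $G-v$, so it suffices to check (\ref{eq:delete}) for $g=g_G$ and $g'=g_{G-v}$. A neighbor $u\notin X$ of $v$ has $g'(u)=Kg(u)$, and so it contributes at most $q/K$ to the sum. A neighbor $u\in X$ has $g'(u)=g(u)=s$, and so it contributes at most the larger amount $qs/(s+1)$. Apart from its neighbor in $T$, the vertex $v$ has at most six neighbors, none of them in $X$. Finally, $g(v)\leq sK^{12}<q/K$. Hence the left side of (\ref{eq:delete}) is less than $7q/K+qs/(s+1)=q$.
\end{proof}

\section{Outerplanar graphs}
\label{sec:OP}
Given a cycle $C$, we define outerplanar graphs $C^0\subset C^1\subset\cdots$ as follows. Let $C^0=C$. To obtain $C^{k+1}$, add one new vertex for each edge of the outer cycle of $C^k$, placed in the outer face and joined to both ends of that edge. (When $C$ is a triangle, this is the usual construction of the Farey graph.) A vertex has \emph{generation} $k$ if it first appears in $C^k$. Every vertex of generation $k$ has exactly two neighbors of generation $k+1$. Also, for $k\geq1$, the outer cycle of $C^k$ alternates between vertices of generation $k$ and earlier vertices. This gives the following property, shown in Figure \ref{fig:ears}.
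\begin{itemize}
\item[$(*)$] For $k\geq 1$, a vertex of generation $k+1$ has exactly two neighbors in $C^{k+1}$: one of generation $k$, and one of generation less than $k$, which we call its \emph{elder}.
\end{itemize}

Let $G$ be a $2$-connected graph with an outerplanar drawing, and let $C$ bound one of its interior faces. Then $G$ is a subgraph of some $C^k$, with $C$ in the role of $C^0$. Indeed, triangulate the other interior faces. The interior faces form a tree under sharing an edge, and each triangle at distance $j$ from $C$ in this tree contributes one vertex of generation $j$.

\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}[dot/.style={circle,draw,fill=black,inner sep=0pt,minimum size=6pt}]
\node[dot,label=below:{$1$}] (a) at (-1.5,0) {};
\node[dot,label=below:{$1$}] (b) at (1.5,0) {};
\node[dot,fill=gray!50,label=above:{$1\to2\to5$}] (w) at (0,1.4) {};
\node[dot,fill=white,label=left:{$5$}] (x) at (-2,1.2) {};
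\node[dot,fill=white,label=right:{$5$}] (y) at (2,1.2) {};
\draw (a)--(b) (a)--(w) (b)--(w) (a)--(x) (x)--(w) (w)--(y) (y)--(b);
\end{tikzpicture}
\end{center}
\caption{A vertex of generation $k$ (gray), its two neighbors of generation $k+1$ (white), and their elders (black). The labels show the numbers of guesses as the white vertices are deleted.}
\label{fig:ears}
\end{figure}

\begin{proof}[Proof of Theorem \ref{thm:OP}]
Every outerplanar graph is a subgraph of a triangulated polygon, and hence of some $C^k$ with $C$ a triangle. It therefore suffices to prove the following statement for all $k\geq1$.
\begin{quote}
With $29$ colors, the adversary wins on $C^k$ when the vertices of generation $k$ have five guesses and all other vertices have one.
\end{quote}
For $k=1$ there are $3\cdot5+3=18$ guesses in total, so a uniformly random coloring defeats any given strategy with probability at least $1-18/29$.

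To pass from $k$ to $k+1$, start with the game on $C^{k+1}$ and delete the vertices of generation $k+1$ one at a time. When we delete a vertex, its elder keeps its single guess. Its neighbor of generation $k$ goes from one guess to two, or from two guesses to five if it has been raised before. Since $\frac{1}{2+1}=\frac{2}{5+1}=\frac13$, condition (\ref{eq:delete}) always reads
\[5+\lfloor 29/2\rfloor+\lfloor 29/3\rfloor=5+14+9<29.\]
Each vertex of generation $k$ is raised exactly twice, so we arrive at the stated game on $C^k$. The adversary wins that game by induction, and hence wins on $C^{k+1}$ by Lemma \ref{lem:delete}.
\end{proof}

\section{Layered planar graphs}
\label{sec:layered}
We first recall the class introduced in \cite{Bradshaw}.

\begin{definition}
\label{def:layered}
Let $G_1,\dots,G_\tau$ be disjoint $2$-connected outerplanar graphs, called \emph{layers}. Draw each layer with all of its vertices on its own outer face, and with $G_{i+1}$ inside an interior face of $G_i$ for each $i<\tau$. Then add any edges between consecutive layers, keeping the drawing free of crossings. The graphs obtained in this way, together with their subgraphs, are the \emph{layered planar graphs}.
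\end{definition}

Following \cite{Bradshaw}, we call the neighbors of a vertex of $G_i$ its \emph{parents}, \emph{siblings}, or \emph{children}, according to whether they lie in $G_{i-1}$, $G_i$, or $G_{i+1}$. Bradshaw's five classes are also defined partly by counting children, and his proof contains variants of parts (a) and (b) of Claim \ref{claim:two} below.

\begin{proof}[Proof of Theorem \ref{thm:layered}]
We may assume that $G$ contains its layers $G_1,\dots,G_\tau$ in full. Let $A$ be the set of vertices with at most one child, and let $B$ be the set of vertices with at least two children.

\begin{claim}
\label{claim:two}
Every vertex $v$ has
\begin{itemize}
\item[(a)] at most two siblings that have a child;
\item[(b)] at most two parents that have a child other than $v$;
\item[(c)] at most two children that have a parent other than $v$.
\end{itemize}
In particular, $v$ has at most two siblings and at most two parents in $B$.
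\end{claim}
\begin{proof}
Suppose that $v$ has three neighbors $x_1,x_2,x_3$ of one of these kinds, and let $G_i$ be their layer. In cases (a) and (b), take the subgraph induced by the layers $G_i$ and $G_{i+1}$, place a new vertex $z$ in its outer face, and let $D=G_{i+1}-v$. In case (c), take the subgraph induced by $G_{i-1}$ and $G_i$, erase the chords of the outer cycle of $G_i$, place $z$ inside this cycle, and let $D=G_{i-1}-v$. In each case we can join $z$ to $x_1,x_2,x_3$ without crossings. Moreover, $D$ is connected because the layers are $2$-connected, and each $x_j$ has a neighbor in $D$. Thus $v,z,D$ and $x_1,x_2,x_3$ form a $K_{3,3}$ minor in a planar graph, which is impossible.
\end{proof}

The next claim builds on the known idea of splitting an outerplanar graph into a forest and a graph of bounded degree; see \cite{GZ,BKPY}.

\begin{claim}
\label{claim:parts}
Each of $G[A]$ and $G[B]$ is the union of a forest and a graph of maximum degree at most $6$.
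\end{claim}
\begin{proof}
Suppose that the vertices of a graph are ordered, and that each vertex selects at most one edge, leading to an earlier vertex. Then the selected edges form a forest, since the last vertex of a cycle would have selected two edges.

Order $B$ by layer, from the outside in. Let each vertex with exactly one parent select the edge to that parent, if this edge is in $G[B]$. An unselected edge of $G[B]$ at a vertex $v$ leads to a sibling in $B$, to a parent in $B$, or to a child that has another parent. By Claim \ref{claim:two}, there are at most six such edges.

For $A$, let $C_i$ bound the face of $G_i$ that contains $G_{i+1}$, or any interior face if $i=\tau$. Regard $G_i$ as a subgraph of some $C_i^k$, as in Section \ref{sec:OP}. A vertex with a child lies on $C_i$, so it has generation $0$ and has no elder. Order $A$ by layer, from the inside out, and within each layer by increasing generation. Let each vertex of $A$ select the edge to its only child or to its elder, if $G[A]$ has such an edge. Every unselected edge of $G[A]$ lies within a layer, and by $(*)$ it either belongs to some $C_i$ or joins consecutive generations. So each vertex meets at most four unselected edges: two to the next generation, and the two that it has when it first appears.
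\end{proof}

We finish with the partition argument of \cite{Bosek}. Put
\[b=(14s)^{15},\qquad s'=sb^5,\qquad q=(14s')^{15}=(14s)^{1140}.\]
By Claim \ref{claim:parts} and Lemma \ref{lem:forest}, the adversary wins both $(G[A],s',q)$ and $(G[B],s,b)$.

Fix a strategy in $(G,s,q)$. On $B$ we will use only the colors $1,\dots,b$. By Claim \ref{claim:two}, a vertex of $A$ has at most five neighbors in $B$: two siblings, two parents, and one child. Let it name all of the guesses that it would make over the at most $b^5$ colorings of these neighbors. This is a strategy in $(G[A],s',q)$, and we color $A$ so as to defeat it. In the original strategy, every vertex of $A$ is now wrong, however we color $B$ from $\{1,\dots,b\}$. With the colors on $A$ fixed and guesses above $b$ discarded, the vertices of $B$ follow a strategy in $(G[B],s,b)$, and we color $B$ so as to defeat it. Then every vertex of $G$ is wrong, so $\HG_s(G)<q$.
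\end{proof}

\section{Conclusion}
We chose the constants in Theorem \ref{thm:layered} to keep the proof short. The obstacle to extending the argument to Question \ref{ques:planar} lies in Claim \ref{claim:two}, which depends on the connectivity of the layers. In a general plane graph, the next layer may be scattered over many faces, and a vertex may then have arbitrarily many siblings with children. Even the following special case of Question \ref{ques:planar} seems to need another idea.

\begin{question}
Do graphs of treewidth two have bounded hat guessing number?
\end{question}

\begin{thebibliography}{9}

\bibitem{BKPY}
J.~Balogh, M.~Kochol, A.~Pluh\'ar, and X.~Yu.
\newblock Covering planar graphs with forests.
\newblock {\em J. Combin. Theory Ser. B}, 94(1):147--158, 2005.

\bibitem{Bosek}
B.~Bosek, A.~Dudek, M.~Farnik, J.~Grytczuk, and P.~Mazur.
\newblock Hat chromatic number of graphs.
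\newblock {\em Discrete Math.}, 344, 2021. arXiv:1905.04108.

\bibitem{Bradshaw}
P.~Bradshaw.
\newblock On the hat guessing number of a planar graph class.
\newblock {\em J. Combin. Theory Ser. B}, 156:174--193, 2022. arXiv:2106.01480.

\bibitem{Butler}
S.~Butler, M.~T. Hajiaghayi, R.~D. Kleinberg, and T.~Leighton.
\newblock Hat guessing games.
\newblock {\em SIAM J. Discrete Math.}, 22(2):592--605, 2008.

\bibitem{GZ}
D.~J. Guan and X.~Zhu.
\newblock Game chromatic number of outerplanar graphs.
\newblock {\em J. Graph Theory}, 30(1):67--70, 1999.

\bibitem{KMS}
C.~Knierim, A.~Martinsson, and R.~Steiner.
\newblock Hat guessing numbers of strongly degenerate graphs.
\newblock {\em SIAM J. Discrete Math.}, 37, 2023. Statement numbers refer to arXiv:2112.09619.

\bibitem{LK}
A.~Latyshev and K.~Kokhas.
\newblock Hat guessing number of planar graphs is at least 22.
\newblock arXiv:2301.10305, 2023.

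\bibitem{Winkler}
P.~Winkler.
\newblock Games people don't play.
\newblock In D.~Wolfe and T.~Rodgers, editors, {\em Puzzlers' Tribute: A Feast for the Mind}, pages 301--313. A K Peters, 2002.

\end{thebibliography}
\end{document}
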